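# A short proof that the parabolic Mandelbrot set is homeomorphic to the Mandelbrot set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Roesch proved that there is a unique dynamics preserving homeomorphism from the Mandelbrot set onto the connectedness locus of $\mathrm{Per}_1(1)$, and that it is not Hölder near any boundary point. We give a short proof. The new ingredient is an elementary area estimate, which shows that Haïssinsky's parabolic surgery works even when the critical orbit accumulates at the $\beta$ fixed point.

## 1. Introduction

Let $Q_c(z)=z^2+c$, with filled Julia set $K_c$, and let $M$ be the Mandelbrot set. For $c\in M$, let $\beta$ be the landing point of the external ray of angle $0$, and let $\alpha$ be the other fixed point.

Every quadratic rational map with a fixed point of multiplier $1$ is conjugate to
$$g_B(z)=z+B+1/z .$$
The number $A=1-B^2$ is a coordinate on the space $\mathrm{Per}_1(1)$ of their conjugacy classes. For $B\ne0$ it is the multiplier of the fixed point $-1/B$. The *parabolic Mandelbrot set* $M_1$ is the set of $A$ for which the Julia set is connected.

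For $B\neq0$, let $\Lambda_B$ be the parabolic basin, that is, the set of points whose orbits tend to $\infty$ without hitting it. Put $K(g_B)=\hat{\mathbb C}\setminus\Lambda_B$. Let $K(g_0)$ be the closure of the left half-plane.

A map $\Phi:M\to M_1$ is *dynamics preserving* if, whenever $\Phi(c)=[g]$, some homeomorphism of $\hat{\mathbb C}$ conjugates $Q_c|K_c$ to $g|K(g)$ and is conformal almost everywhere on $K_c$. The last condition means that it is holomorphic in the interior of $K_c$ and has a nonzero complex derivative at almost every point of $K_c$.

**Theorem 1** (Petersen–Roesch [PR, Theorems A and B]). *There is a unique dynamics preserving homeomorphism $\Phi:M\to M_1$. At a dense set of points of $\partial M$ it satisfies no Hölder condition. In particular, it has no quasiconformal extension to a neighbourhood of any point of $\partial M$.*

**Previous work.** Milnor [Mi1] conjectured that $M_1$ is homeomorphic to $M$. Haïssinsky [Ha] constructed $\Phi(c)$ by a surgery based on David's theorem, provided the critical orbit does not accumulate at $\beta$. As noted in [PR], this hypothesis fails at almost every point of $\partial M$ for harmonic measure.

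The proof in [PR], to our knowledge the only one so far, therefore compares the two parameter spaces combinatorially. Building on [PR1, PR2], it develops parabolic rays and parabolic puzzles in the dynamical and parameter planes. It uses Yoccoz's local connectivity theorem for $M$, proves an analogue for $M_1$, and invokes the theorem that decorations of small Mandelbrot copies shrink [PR3, Du].

**What is new.** We remove Haïssinsky's hypothesis. Let $H_0$ be the main hyperbolic component, and let $M^*=M\setminus\overline{H_0}$ be the set of $c\in M$ for which $\alpha$ is repelling.

**Theorem 2.** *For every $c\in M\setminus\{1/4\}$, the conjugacy in Theorem 1 can be chosen to be a David map of the sphere. Its David constants are locally uniform on $M^*$.*

Theorem 2 rests on Proposition 3, whose proof uses only the Schwarz lemma, Koebe distortion and a covering lemma. Theorem 1 then follows much as in the straightening theory of Douady and Hubbard [DH2]. We need no parabolic rays or puzzles, no parameter puzzles, no local connectivity theorem and no decoration theorem. We never distinguish renormalizable from non-renormalizable parameters.

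One deep input is shared with [PR]. When $\alpha$ is irrationally neutral, we use a theorem of Dudko and Lyubich to construct the conjugacy. It is used for those parameters only, and the proof that $M$ and $M_1$ are homeomorphic does not need it.

## 2. Background

Throughout, $|E|$ denotes area. The letters $C>0$ and $\kappa\in(0,1)$ denote constants that may change from line to line.

### The family $g_B$

In the coordinate $w=z/B$, the map $g_B$ is $w\mapsto w+1+1/(B^2w)$. So $\Lambda_B$ consists of the points whose orbits enter the half-plane $\operatorname{Re}w>2/|B|^2$. For $|B|\ge3$ both critical values $w=1\pm2/B$ lie in that half-plane. Hence
$$\mathcal B=\{0\}\cup\{B\ne0:\ -1\notin\Lambda_B\}$$
is a compact subset of $\{|B|<3\}$.

For $B\ne 0$, the basin contains at least one of the critical points $\pm1$, and the Julia set is connected exactly when it contains only one [Mi1, §8]. Since $z\mapsto-z$ conjugates $g_B$ to $g_{-B}$, the map $B\mapsto1-B^2$ is a homeomorphism $\mathcal B\to M_1$. We will construct $\Phi$ as a map $M\to\mathcal B$ and write $A(c)=1-\Phi(c)^2$.

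### David maps

Put $\operatorname{dil}\mu=(1+|\mu|)/(1-|\mu|)$. A Beltrami coefficient $\mu$ satisfies *David's condition*, with constants $C,a>0$, if $\{\operatorname{dil}\mu>t\}$ has spherical area at most $Ce^{-at}$ for all $t$. A *David map* is an orientation preserving homeomorphism of class $W^{1,1}_{\rm loc}$ whose coefficient satisfies this condition. We use the following known facts.

* **(D1)** Every such $\mu$ is the coefficient of a David map of the sphere. Two David maps with the same coefficient on an open set differ there by postcomposition with a conformal map. Precomposition with a quasiconformal map of the sphere preserves the class of David maps. See [Da] and [LMMN, §2].
* **(D2)** A David map $\rho$ is differentiable with positive Jacobian almost everywhere, and $\rho^{\pm1}$ preserve null sets [Da; LMMN, §2]. Moreover $\rho^{-1}\in W^{1,2}_{\rm loc}$ [HK].
* **(D3)** A sequence of David maps of the sphere with common constants, normalized at three points, has a subsequence converging uniformly to a David map [Tu].

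The identity $|D\rho|^2=\operatorname{dil}\mu\cdot\operatorname{Jac}\rho$ has two further consequences.

* **(D4)** *In (D3), if the coefficients converge in measure to $\mu$ on a set $E$, then the limit has coefficient $\mu$ on $E$.* Indeed, Hölder's inequality bounds the derivatives in $L^{3/2}_{\rm loc}$. So they converge weakly, and the Beltrami equation passes to the limit on $E$.
* **(D5)** *If $\rho_1,\rho_2$ are David maps of the sphere, then $\rho_2^{-1}\circ\rho_1\in W^{1,1}_{\rm loc}$.* Indeed, for smooth $u$ the Cauchy–Schwarz inequality gives
$$\Big(\int_U|D(u\circ\rho_1)|\Big)^2\le\int_U\operatorname{dil}\mu_{\rho_1}\cdot\int_{\rho_1(U)}|Du|^2 .$$
Now approximate $\rho_2^{-1}$ locally by smooth maps, uniformly and in $W^{1,2}$.

### Quadratic polynomials

We use freely the classical theory of external rays, hyperbolic components and their centres [DH1, Mi2, Mi3]. We also use three specific results.

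* **(L)** *Limbs* [Hu, §4; Mi2]. Let $H$ be a hyperbolic component of period $k$, with multiplier homeomorphism $\lambda_H:\overline H\to\overline{\mathbb D}$. For each reduced fraction $p/q\in(0,1)$, a compact connected *limb* is attached to $\overline H$ at its *root* $\lambda_H^{-1}(e^{2\pi ip/q})$. At every other parameter of this limb there is a repelling $k$-cycle with combinatorial rotation number $p/q$. The diameters of the limbs of $H$ tend to $0$ as $q\to\infty$. The set $M$ is the union of $\overline{H_0}$ and its limbs. The $p/q$-limb of $H_0$ is the union of $\overline H$ and the limbs of $H$, where $H$ is the satellite component of period $q$ attached at its root.
* **(N)** *Naishul* [Na]. The multiplier of a neutral fixed point is invariant under orientation preserving local topological conjugacy.
* **(DL)** *Dudko–Lyubich* [DL, Theorem 1.2]. If $\alpha$ is irrationally neutral, then $0$ lies in a compact set that $Q_c$ maps homeomorphically onto itself.

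## 3. The area estimate

Let $\Delta=\{\zeta=h+i\theta: h>0,\ \theta\in\mathbb R/\mathbb Z\}\cup\{\infty\}$. This is a disc with coordinate $e^{-2\pi\zeta}$. For $c\in M$, let $\psi_c:\Delta\to\hat{\mathbb C}\setminus K_c$ send $\zeta$ to the point with Böttcher coordinate $e^{2\pi\zeta}$. Then $Q_c(\psi_c(\zeta))=\psi_c(2\zeta)$. We regard the *height* $h$ also as a function on the dynamical plane, equal to $0$ on $K_c$.

Define
$$T=\{h>\operatorname{dist}(\theta,\mathbb Z)\}\cup\{\infty\},\qquad S=\{|\theta-\tfrac12|<\min(h,\tfrac12-h)\}.$$
Near $h=0$, the set $T$ is a sector about the ray of angle $0$. The set $S$ is a square with a vertex at $i/2$, whose two sides of height $h\ge\frac14$ lie on $\partial T$. Doubling maps $T$ and $S$ into $T$, and the preimage of $\overline T$ is $\overline T\cup\overline S$. Closures of $T$ and $S$ are taken in $\Delta$.

Put
$$T_n=\psi_c(T\cap\{h<2^{-n}\}),\qquad E_n=\bigcup_{k\ge0}Q_c^{-k}(T_n).$$
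Locally uniformly for $c\in M\setminus\{1/4\}$, we have
$$T_n\subset\{|z-\beta|\le C\kappa^n\}.\tag{1}$$
Indeed, $T_n$ stays at bounded hyperbolic distance from a tail of the $0$-ray, so for large $n$ it lies in a linearizing disc of $\beta$. It is then the union of the successive images of $T_n\setminus T_{n+1}$ under the contracting local inverse of $Q_c$. The latter set is relatively compact in $\mathbb C\setminus K_c$ and moves continuously with $c$.

**Proposition 3.** *For $c\in M^*$ we have $|E_n|\le C\kappa^n$, with locally uniform constants.*

We will show that a definite proportion of the points that reach depth $n$ near $\beta$ never reach depth $n+L$. The proof combines the familiar bound on the degree of first entry maps with a density argument in the spirit of Luecking [Lu].

*Proof.* Write $Q=Q_c$. Let $\Gamma$ consist of $\alpha$ and the rays landing there. Their angles are nonzero and locally constant in $c$.

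A *piece of depth $n$* is a component of $\{h<2^{-n}\}\setminus Q^{-n}(\Gamma)$. Pieces are simply connected. Of two pieces that meet, the deeper is contained in the other. The map $Q$ sends each piece of depth $n+1$ properly onto a piece of depth $n$.

Let $V_n$ be the piece of depth $n$ containing $\beta$. The critical value is not in $V_0$, since it lies in the narrowest sector at $\alpha$, and the $0$-ray lies in the widest [Mi2, §2]. So $Q$ has a univalent inverse branch $\gamma:V_0\to V_1\subset V_0$, and $V_n=\gamma^n(V_0)$. If $\theta_-<0<\theta_+$ are the angles bounding $V_0$, then
$$V_n\setminus K_c=\psi_c\{h<2^{-n},\ 2^{-n}\theta_-<\theta<2^{-n}\theta_+\}.\tag{2}$$
Thus $T_{n+n_0}\subset V_n$ for a fixed $n_0$. It is therefore enough to bound the area of
$$X_n=\bigcup_{k\ge0}Q^{-k}(V_n).$$

*Step 1: a set that stays away from $\beta$.* The hyperbolic metric of $\mathbb C\setminus K_c$ is $|d\zeta|/h$, and $Q$ is a local isometry. Let $N\subset\mathbb C\setminus K_c$ be the hyperbolic $1$-neighbourhood of $(\Gamma\setminus\{\alpha\})\cup\{h\ge1\}$. Then $Q(N)\subset N$. By (2), $N\cap V_L=\emptyset$ for some $L$ depending only on the angles of $\Gamma$.

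*Step 2: there are $\delta,R>0$ such that, in the hyperbolic metric of $V_0$, every point is within distance $R$ of the centre of a $\delta$-disc contained in $N$.*

Near $\alpha$, each ray of $\Gamma$ is the union of the successive images of a compact arc under a local inverse of an iterate of $Q$. This arc has a neighbourhood disjoint from $K_c$, and $K_c$ is completely invariant. Linearizing at $\alpha$, we obtain
$$\operatorname{dist}(w,K_c)\ge a|w-\alpha|\qquad(w\in\partial V_0)$$
for some $a>0$. This constant is locally uniform, because the arcs, the linearizing coordinate and the rest of $\partial V_0$ move continuously with $c$. By the Schwarz lemma, $N$ contains the round disc of radius $a|w-\alpha|/3$ about each such $w\neq\alpha$.

Write $d(z)=\operatorname{dist}(z,\partial V_0)$ for $z\in V_0$. It follows that, for some $\varepsilon=\varepsilon(a)>0$, the set $N$ contains the round disc of radius $d(z)$ about $z$ whenever $d(z)\le\varepsilon|z-\alpha|$. By Koebe's theorem, this disc contains the hyperbolic disc about $z$ of an absolute radius $\delta$.

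If instead $d(z)>\varepsilon|z-\alpha|$, move along the circle through $z$ centred at $\alpha$ until $d=\varepsilon|z-\alpha|$. This must happen, because the circle meets the connected set $\partial V_0\ni\alpha$. The hyperbolic density is at most $2/d$, so the path has length at most $R=4\pi/\varepsilon$.

*Step 3: first entry.* Let $z\in X_n$, and let $k\ge0$ be the first time its orbit enters $V_n$. Let $W$ be the piece of depth $n+k$ containing $z$. For $j<k$, the piece $Q^j(W)$ is not contained in $V_n$, so it is disjoint from $V_n$. Hence every point of $Q^j(W)$ first enters $V_n$ at time $k-j$.

The pieces $W,Q(W),\dots,Q^k(W)=V_n$ are therefore pairwise disjoint, and at most one contains the critical point. Since $Q^n:V_n\to V_0$ is univalent, the proper map
$$f=Q^{n+k}:W\to V_0$$
has degree at most $2$. Moreover,
$$f^{-1}(N)\subset X_n\setminus X_{n+L}.\tag{3}$$
To see this, follow the orbit of a point of $f^{-1}(N)$. It avoids $V_n$ before time $k$. At time $k+j$, for $0\le j\le n$, it lies in $\gamma^{n-j}(V_0\setminus V_L)=V_{n-j}\setminus V_{n-j+L}$. Afterwards it stays in $N$. So it never enters $V_{n+L}$.

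*Step 4: covering.* In suitable uniformizations of $W$ and $V_0$ by $\mathbb D$, the map $f$ is $u\mapsto u$ or $u\mapsto u^2$. The pseudo-hyperbolic distance $[u,v]=|u-v|/|1-\bar vu|$ satisfies $[u^2,v^2]=[u,v][u,-v]$. So any point within distance $R$ of $f(z)$ has a preimage within distance $R'=R'(R)$ of $z$.

Apply Step 2 to $f(z)$. By the Schwarz lemma, $f^{-1}(N)$ contains a hyperbolic $\delta$-disc of $W$ whose centre is within $R'$ of $z$. By Koebe's theorem and (3), there is a round disc
$$D_z\subset X_n\setminus X_{n+L}\quad\text{with}\quad z\in mD_z ,$$
where $mD_z$ is the concentric enlargement by a factor $m=m(\delta,R')\ge 1$.

By the Vitali covering lemma, there is a disjoint family of discs $mD_z$ whose fivefold enlargements cover $X_n$. Thus $|X_n|\le25m^2|X_n\setminus X_{n+L}|$, that is,
$$|X_{n+L}|\le\Big(1-\frac1{25m^2}\Big)|X_n| .$$
Finally, $X_0\subset\{h<1\}$ has uniformly bounded area. ∎

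The remaining parameters are covered by Haïssinsky's argument.

**Lemma 4.** *For each $c\in\overline{H_0}\setminus\{1/4\}$ we have $|E_n|\le C\kappa^n$.*

*Proof.* The point $-\beta$ is not in the closure of the critical orbit. This is clear if $\alpha$ is attracting or parabolic. Otherwise it follows from (DL): a forward invariant set containing $-\beta$ also contains $\beta$, so $Q_c$ is not injective on it.

All inverse branches of all iterates are thus univalent on a fixed disc about $-\beta$. Put $S_n=-T_n$. By (1), we can fix $m\ge2$ such that $S_m$ is relatively compact in that disc. Koebe's theorem gives
$$|Q_c^{-k}(S_n)|\le C\,|S_n|\,|Q_c^{-k}(S_m)|\qquad(n\ge m,\ k\ge0).$$
The sets $Q_c^{-k}(S_m)$ lie in $\{h<1\}$. They are pairwise disjoint, because $S_m\subset\psi_c(S)$ and its forward images lie in $\psi_c(T)$. Since $E_n=T_n\cup\bigcup_kQ_c^{-k}(S_{n+1})$, summing over $k$ and using (1) proves the lemma. ∎

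## 4. The surgery

We use an explicit form of Haïssinsky's surgery, with a model independent of $c$.

**The model.** Let $\Omega=\mathbb C\setminus(-\infty,0]$. Define an orientation preserving homeomorphism $\eta_S:S\to\Omega$ by
$$\eta_S(h+i\theta)=\log_2\!\Big(\frac1{2h}\Big)\,e^{-i\pi s},\qquad s=\frac{\theta-1/2}{\min(h,\,1/2-h)} .$$
The two boundary points of height $h$ go to the point $\log_2(2h)$, one on each bank of the slit. Away from $h=0$, the map is bi-Lipschitz for the inner metric of $\Omega$. Near $h=0$, it reads $(\log h,s)\mapsto(\log\log_2(1/2h),-\pi s)$ in logarithmic coordinates. So its dilatation is $O(\log(1/h))$.

Choose an orientation preserving bi-Lipschitz map $\sigma:\overline T\to\overline S$ that equals $\zeta\mapsto\zeta+i/2$ for $h\le\frac14$ and preserves $h$ on the boundary. This is possible because the parts $h\ge\frac14$ are both curvilinear triangles without cusps. Put $\eta_T=\eta_S\circ\sigma$ and
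$$F(\zeta)=\begin{cases}\eta_T^{-1}(\eta_T(\zeta)+1),&\zeta\in T,\\ \eta_T^{-1}(\eta_S(\zeta)+1),&\zeta\in S,\\ 2\zeta,&\zeta\notin\overline T\cup\overline S.\end{cases}$$

These formulas match on the boundaries. On the sides of height $h\le\frac14$, adding $1$ to $\log_2(2h)$ doubles $h$ and keeps the bank. On the sides common to $S$ and $T$, both formulas give $\eta_T^{-1}(\log_2(4h))$. So $F$ extends to a continuous, locally quasiregular map $\Delta\to\Delta$. Every $F$-orbit enters $T$ and then tends to its tip $\zeta=0$.

Let $\mu$ be the Beltrami coefficient of $\eta_T$ on $T$ and of $\eta_S$ on $S$. Extend it to almost all of $\Delta$ by pulling back under doubling until first entry into $T\cup S$. Then $\mu$ is $F$-invariant.

**Transfer to $Q_c$.** Let $c\in M\setminus\{1/4\}$. Outside $K_c$, put $F_c=\psi_cF\psi_c^{-1}$ and $\mu_c=(\psi_c)_*\mu$. On $K_c$, put $F_c=Q_c$ and $\mu_c=0$.

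The map $F_c$ equals $Q_c$ outside $\psi_c(\overline T\cup\overline S)$. By (1), the closure of this set meets $K_c$ only at $\pm\beta$ and moves continuously with $c$. It follows that $F_c$ is continuous, equals $Q_c$ near $K_c\setminus\{\pm\beta\}$, and depends continuously on $c$.

Outside $E_n$ we have $\operatorname{dil}\mu_c\le C(n+1)$. By Proposition 3 and Lemma 4, $\mu_c$ satisfies David's condition, locally uniformly on $M^*$. Let $\rho_c$ be the David map with coefficient $\mu_c$ that sends $\beta,-\beta,0$ to $\infty,0,-1$.

**Proposition 5.** *We have $\rho_cF_c\rho_c^{-1}=g_B$ for some $B\in\mathcal B\setminus\{0\}$, and $\rho_c(K_c)=K(g_B)$.*

*Proof.* Put $g=\rho_cF_c\rho_c^{-1}$. Outside $K_c$, the map $\rho_c$ is locally quasiconformal and $\mu_c$ is $F_c$-invariant, so $g$ is holomorphic outside $\rho_c(K_c)$. Near a point of $K_c\setminus\{0,\pm\beta\}$, the maps $\rho_c$ and $\rho_c\circ Q_c$ are David maps with the same coefficient, so $g$ is holomorphic near its image by (D1). The three remaining points are removable. Thus $g$ is rational. It has degree $2$, as we see by counting preimages of points of $K_c$.

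The path $t\mapsto\rho_c\psi_c\eta_T^{-1}(t)$, $t\ge1$, tends to the fixed point $\infty$, and $g$ acts on it by $t\mapsto t+1$. By the snail lemma [Mi3, §16], $\infty$ is attracting or has multiplier $1$. It is not attracting, since other periodic points of $Q_c$ accumulate at $\beta$.

The poles of $g$ are $0$ and $\infty$, and $-1$ is critical. Hence $g=g_B$ for some $B$. We have $B\ne0$ because $\rho_c(\alpha)$ is a finite fixed point.

Every $F_c$-orbit outside $K_c$ tends to $\beta$ without hitting it. No orbit in $K_c$ does so, because $\beta$ is repelling for $Q_c$. Thus $\rho_c(K_c)=K(g_B)$. This set contains $-1$, so $B\in\mathcal B$. ∎

Define $\Phi(c)=B$, and $\Phi(1/4)=0$. By (D2) and Weyl's lemma, $\rho_c$ is conformal almost everywhere on $K_c$.

For $c=1/4$, the Julia set is a Jordan curve of zero area, and the dynamics inside it is conformally conjugate to $g_0$ on the left half-plane [DH1]. By the theorems of Carathéodory and Schoenflies, this conjugacy extends to a homeomorphism $\rho_{1/4}$ of the sphere.

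So $\Phi$ is dynamics preserving, with conjugacies as in Theorem 2. We record two properties of the construction.

First, $\rho_c$ is a conjugacy near every cycle in $K_c$ other than $\beta$. It therefore sends these repelling cycles to repelling cycles. It preserves attracting multipliers by conformality, and neutral multipliers by (N). In particular,
$$A(c)=\lambda_{H_0}(c)\ \text{ on }\overline{H_0},\qquad |A(c)|>1\ \text{ on }M^*.\tag{4}$$
(To prove only that $M$ and $M_1$ are homeomorphic, one can define $\Phi$ on $\partial H_0$ by (4) and omit (DL).)

Second, $\rho_c\psi_c$ has the same coefficient $\mu$ for every $c\ne1/4$. Hence
$$\rho_{c'}\psi_{c'}\psi_c^{-1}\rho_c^{-1}:\Lambda_{\Phi(c)}\to\Lambda_{\Phi(c')}\quad\text{is a conformal conjugacy.}\tag{5}$$

## 5. Injectivity, and continuity on $M^*$

**Proposition 6.** *$\Phi$ is injective.*

*Proof.* By (4), it suffices to consider $c,c'\in M^*$ with $\Phi(c)=\Phi(c')=B$. The map (5) is then an automorphism of the disc $\Lambda_B$. It fixes the unique critical point in $\Lambda_B$ and the image of that point, so it is the identity.

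Thus $\chi=\rho_{c'}^{-1}\rho_c$ equals $\psi_{c'}\psi_c^{-1}$ outside $K_c$. By (D2) and the chain rule, $\bar\partial\chi=0$ also at almost every point of $K_c$. By (D5) and Weyl's lemma, $\chi$ is a conformal conjugacy from $Q_c$ to $Q_{c'}$. So $c=c'$. ∎

**Proposition 7.** *$\Phi$ is continuous on $M^*$.*

*Proof.* We adapt the argument of [DH2]. Let $c_j\to c$ in $M^*$. By (D3), we may pass to a subsequence along which $\rho_{c_j}$ converges to a David map $\rho$ and $\Phi(c_j)\to B$. Then $\rho F_c=g_B\rho$. It suffices to prove that $\rho=\rho_c$ outside $K_c$, since this gives $g_B=g_{\Phi(c)}$.

Passing to the limit in (5) shows that $\rho\rho_c^{-1}$ is conformal on $\Lambda_{\Phi(c)}$. So $\rho$ has coefficient $\mu_c+\nu$, where $\nu$ is supported on $K_c$. The relation $\rho F_c=g_B\rho$ shows that $\nu$ is $Q_c$-invariant.

*Suppose $c\in\operatorname{int}M$.* Write the inverse Böttcher map as $w+\sum b_n(c)w^{-n}$. The area theorem gives $|K_c|=\pi(1-\sum n|b_n(c)|^2)$. The map $c\mapsto(\sqrt n\,b_n(c))_n\in\ell^2$ is bounded and has holomorphic coordinates on $\operatorname{int}M$, so it is continuous there by Cauchy's estimate. Hence $|K_{c_j}|\to|K_c|$.

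Every neighbourhood of $K_c$ contains $K_{c_j}$ for large $j$, so it follows that $|K_c\setminus K_{c_j}|\to0$. Thus $\mu_{c_j}\to0$ in measure on $K_c$. By (D4), $\nu=0$. By (D1), $\rho=\rho_c$.

*Suppose $c\in\partial M$.* For $t\in\mathbb D$, let $\phi_t$ be the quasiconformal map with coefficient $t\nu$, normalized by $\phi_t(0)=0$ and $\phi_t(z)\sim z$ at $\infty$. Then $\phi_tQ_c\phi_t^{-1}=Q_{c(t)}$, where $t\mapsto c(t)$ is holomorphic with values in $M$. Since $c(0)\in\partial M$, this function is constant.

So $\phi_t$ is a conformal automorphism of $\hat{\mathbb C}\setminus K_c$ tangent to the identity at $\infty$, and is therefore the identity there. It follows that $\rho_c\circ\phi_t$ is the David map with coefficient $\mu_c+t\nu$ and the same normalization as $\rho$. These coefficients are bounded in modulus by $|\mu_c+\nu|$. By (D1), (D3) and (D4), $\rho_c\circ\phi_t\to\rho$ as $t\to1$. Hence $\rho=\rho_c$ outside $K_c$. ∎

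## 6. Continuity at the main cardioid

We need the Pommerenke–Levin–Yoccoz inequality for rational maps, due in this generality to Petersen [Pe]. We recall its proof.

**Lemma 8.** *Let $w$ be a repelling fixed point of a rational map $f$, with multiplier $\lambda$. Let $\ell_1,\dots,\ell_q$ be disjoint arcs landing at $w$, whose germs $f$ permutes cyclically with rotation number $p/q$. Suppose that:*

* *each $\ell_j$ lies in a simply connected Fatou component $U_j$;*
* *in the disc model of $f^q|U_j$, the arc $\ell_j$ lands at a boundary fixed point $x_j$ with multiplier in $(1,m]$;*
* *the pairs $(U_j,x_j)$ are distinct.*

*Then a branch of the logarithm satisfies $|\log\lambda-2\pi ip/q|\le2q^{-2}\log m$.*

*Proof.* A punctured neighbourhood of $w$, modulo $f^q$, is a torus $\mathbb C/(2\pi i\mathbb Z+\omega\mathbb Z)$, in which the arcs close up in the class $\omega$. The rotation number assumption says that $\omega=q\log\lambda-2\pi ip$ for a suitable branch.

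A half-neighbourhood of $x_j$ in the disc, modulo the dynamics, is an annulus of modulus at least $\pi/\log m$. Its backward orbits tend to $x_j$ nontangentially. By Lindelöf's theorem, the corresponding orbits in $U_j$ tend to $w$. So these $q$ annuli embed disjointly in the torus, in the class $\omega$. The length–area inequality gives
$$q\pi/\log m\le2\pi\operatorname{Re}\omega/|\omega|^2\le2\pi/|\omega| .\qquad∎$$

**Corollary 9.** *Let $c\in M^*$ have a repelling $k$-cycle with combinatorial rotation number $p/q$, where $q\ge2$. The multiplier $\lambda$ of its image under $\rho_c$ satisfies $|\log\lambda-2\pi ip/q|\le Ck/q$, with $C$ absolute.*

*Proof.* Take $q$ rays that land at a point of the cycle and are permuted by $Q_c^k$. The images of their tails under $\rho_c$ are distinct accesses in $\Lambda_{\Phi(c)}$ to a point $w\ne\infty$.

By (5), the disc model of $g_{\Phi(c)}$ on its basin is a Blaschke product $b$ independent of $c$. Its Denjoy–Wolff point corresponds to an access to $\infty$, namely the path in the proof of Proposition 5. All its other periodic points on the circle are repelling. Apply Lemma 8 with $f=g_{\Phi(c)}^k$ and $m=(\max_{\partial\mathbb D}|b'|)^{kq}$. ∎

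**Lemma 10.** *The restriction of $\Phi$ to each limb of $H_0$ is continuous.*

*Proof.* By Proposition 7, only the root $r$ of the $p/q$-limb is in question. Let $H$ be the satellite component attached at $r$. Let $U_\varepsilon\subset M^*$ consist of the set $\{c\in\overline H:0<|\lambda_H(c)-1|<\varepsilon\}$ and the limbs of $H$ attached to it. By (L), $U_\varepsilon$ is connected and $U_\varepsilon\cup\{r\}$ is a neighbourhood of $r$ in the limb. Hence
$$\mathcal C=\bigcap_{\varepsilon>0}\overline{\Phi(U_\varepsilon)}$$
is connected, and it suffices to show that $\mathcal C=\{\Phi(r)\}$.

*The set $\mathcal C$ is a single point.* For $c\in U_\varepsilon$, the map $g_{\Phi(c)}^q$ has a finite fixed point with multiplier $1+O(\varepsilon)$. On $\overline H$ this holds because non-repelling multipliers are preserved. On the attached limbs it follows from Corollary 9, since their denominators are at least $1/\varepsilon$.

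Near $\infty$ we have $g_B^q(z)=z+qB+O(1/z)$. So finite fixed points cannot tend to $\infty$ when $B$ tends to a nonzero limit. Thus $\mathcal C\subset Z\cup\{0\}$, where $Z$ is the set of $B$ for which $g_B^q$ has a finite fixed point of multiplier $1$.

By elimination, $Z$ is finite or has finite complement. It misses $\{|B|\ge3\}$, where both critical points lie in $\Lambda_B$. So $Z$ is finite, and the connected set $\mathcal C$ is a point.

*That point is $\Phi(r)$.* Take $c\in H$ with $\lambda_H(c)=s\in(0,1)$. The $q$ components of the immediate attracting basin meet at $\alpha$ and are permuted with rotation number $p/q$. The return map to each has disc model $u\mapsto u(u+s)/(1+su)$. Its only boundary fixed point is $1$, with multiplier $2/(1+s)$, and the radius ending there is invariant.

Since $\rho_c$ is conformal on these components, Lemma 8 applies at $\rho_c(\alpha)$ with $m=2/(1+s)$. As $s\to1$, it gives $A(c)\to e^{2\pi ip/q}=A(r)$. ∎

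**Proposition 11.** *$\Phi$ is continuous on $M$.*

*Proof.* Let $c_j\to c$. If all $c_j$ lie in $\overline{H_0}$, or all lie in one limb, use (4) or Lemma 10. After passing to a subsequence, the only other case is that they lie in distinct limbs of $H_0$, with roots $r_j$. Then $r_j\to c$ by (L), so $A(r_j)\to A(c)$ by (4). Also $A(c_j)-A(r_j)\to0$ by Corollary 9. ∎

## 7. Surjectivity

**Proposition 12.** *$\Phi(M)=\mathcal B$. Hence $\Phi$ is a homeomorphism.*

*Proof.* Put $z_n(B)=g_B^n(-1)$, so that $z_1=B-2$ and
$$z_{n+1}=z_n+B+1/z_n.\tag{6}$$
By induction, $z_n$ is a ratio of polynomials of degrees at most $2^{n-1}$ and $2^{n-1}-1$. So the equation $z_n(B)=-1$, which fails for large $B$, has at most $2^{n-1}$ solutions.

The polynomial $c\mapsto Q_c^n(0)$ has $2^{n-1}$ distinct roots, by Gleason's lemma [DH1]. The map $\Phi$ sends them injectively to solutions. Therefore all solutions of $z_n(B)=-1$ lie in $\Phi(M)$.

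The compact set $\Phi(M)$ is homeomorphic to $M$, and $\mathbb C\setminus M$ is connected. By Alexander duality, $\mathbb C\setminus\Phi(M)$ is connected. So is $O=\mathbb C\setminus(\Phi(M)\cup\{-3\})$. Since $-3\notin\mathcal B$, it remains to show that $O\cap\mathcal B=\emptyset$.

Note that $0=\Phi(1/4)$ and $1=\Phi(0)$ are not in $O$. For $B\ne1,-3$, the point $-1$ and its two preimages are distinct and move locally holomorphically. On $O$, the functions $z_n$ omit these three points, so they form a normal family. They tend to $\infty$ for $|B|>3$. Hence they tend to $\infty$ locally uniformly on $O$.

Suppose $B_0\in O\cap\mathcal B$. Then the orbit of $-1$ must hit $\infty$, so $z_n(B_0)=\infty$ for all large $n$. On a small closed disc $D\subset O$ about $B_0$, the functions $z_n$ with $n$ large have no zeros, and by (6) they have the same poles. We may choose $D$ with no poles on $\partial D$.

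By (6), $z_n/n\to B$ uniformly on $\partial D$. By the maximum principle, the holomorphic functions $n/z_n$ converge to $1/B$ on $D$. But they vanish at $B_0$, a contradiction. ∎

## 8. Uniqueness

Let $\Phi'$ be another dynamics preserving homeomorphism, and put $\tau=\Phi^{-1}\circ\Phi':M\to M$. Fix $c\in\operatorname{int}M$, and let $\rho$ be a conjugacy for $\Phi'$ at $c$. Put $c'=\tau(c)$ and $\chi=\rho_{c'}^{-1}\circ\rho$. This homeomorphism of the sphere conjugates $Q_c|K_c$ to $Q_{c'}|K_{c'}$.

**Claim.** *If $|K_c|>0$, then $\chi$ sends the landing point of each rational ray to the landing point of the ray with the same angle.*

*Proof.* The map $\rho$ is conformal at some point, so $\chi$ preserves orientation. It induces an orientation preserving homeomorphism $\hat\chi$ of the circle $\mathbb R/\mathbb Z$ of prime ends. This map sends the angles of the rays landing at $z$ bijectively to those at $\chi(z)$.

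The critical orbit of $Q_c$ misses $\beta$, so each iterated preimage of $\beta$ receives exactly one ray. Hence $\hat\chi(2\theta)=2\hat\chi(\theta)$ for dyadic $\theta$, and by continuity for all $\theta$. An orientation preserving circle homeomorphism that commutes with doubling is the identity. ∎

If $c$ is a centre, then so is $c'$. By the Claim, the same rational rays land together for both, so $c'=c$ [DH1, Mi2]. Centres accumulate at every point of $\partial M$. Therefore $\tau$ is the identity on $\partial M$.

Let $U$ be a component of $\operatorname{int}M$. The map equal to $\tau$ on $U$ and to the identity elsewhere is continuous on $\mathbb C$. It is the identity near $\infty$, so it is surjective. Since $\tau$ permutes the components, this forces $\tau(U)=U$. Now let $c\in U$, so that $c'\in U$ too.

If $U$ is hyperbolic, the attracting cycles of $Q_c$ and $Q_{c'}$ have the same multiplier, because $\chi$ is conformal in the interior of $K_c$. So $c'=c$.

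If $U$ is not hyperbolic, then $K_c$ has empty interior. By the $\lambda$-lemma over $U$, the map $\psi_{c'}\psi_c^{-1}$ extends to a quasiconformal conjugacy $\phi$ on the sphere. It suffices to show that $\bar\partial\phi=0$ almost everywhere on $K_c$, for then $\phi$ is conformal and $c'=c$.

We may assume $|K_c|>0$. By the Claim, $\phi=\chi$ on a dense subset of $K_c$, so $\rho_{c'}\circ\phi=\rho$ on $K_c$. The two sides have the same derivative at every density point of $K_c$ where both are differentiable. The maps $\rho$ and $\rho_{c'}$ are conformal almost everywhere on $K_c$ and $K_{c'}$, and $\phi^{-1}$ preserves null sets. So $\bar\partial\phi=0$ almost everywhere on $K_c$.

Thus $\tau$ is the identity, and $\Phi'=\Phi$.

## 9. Failure of Hölder continuity

As in [PR], we compare a geometric rate at $\beta$ with a parabolic rate at $\infty$.

By Montel's theorem, the Misiurewicz parameters $c_0$ with $Q_{c_0}^n(0)=\beta$ for some $n$ are dense in $\partial M$. Fix one, and put $B_0=\Phi(c_0)\neq0$. The rational function $z_n$ has a pole at $B_0$.

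For $c$ near $c_0$, let $\gamma_c$ be the contracting local inverse of $Q_c$ at $\beta(c)$. Choose a point $a(c)$ in its domain with $Q_c^l(a(c))=\alpha(c)$, for some fixed $l$. We can choose $a(c)$ holomorphic in $c$, since the critical orbit of $Q_{c_0}$ misses $\alpha$.

We have $|\gamma_c^j(a(c))-\beta(c)|\le C\kappa^j$. The function $Q_c^n(0)-\beta(c)$ has a zero of finite order $d$ at $c_0$. By Rouché's theorem, for large $j$ there is a parameter $c_j$ with
$$Q_{c_j}^n(0)=\gamma_{c_j}^j(a(c_j)),\qquad|c_j-c_0|\le C\kappa^{j/d}.$$
Its critical orbit is finite, so $c_j\in M$.

Put $B_j=\Phi(c_j)$, so that $B_j\to B_0$. The points $z_{n+j+l}(B_j)=-1/B_j$ are bounded. For $|B|\le3$ and all $z$, we have $|g_B(z)|\ge|z|-4$. It follows that $|z_n(B_j)|\le Cj$. Since $z_n$ has a pole at $B_0$,
$$|B_j-B_0|\ge\frac1{Cj}.$$

So $|B_j-B_0|/|c_j-c_0|^s\to\infty$ for every $s>0$. The same holds in the coordinate $A=1-B^2$, because $B_0\ne0$. Thus $\Phi$ satisfies no Hölder condition at $c_0$. Quasiconformal maps are locally Hölder, so $\Phi$ has no quasiconformal extension near any point of $\partial M$.

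This completes the proofs of Theorems 1 and 2. ∎
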